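\documentclass{article}

\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{propositionIntro}[theoremIntro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
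\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Arond}{\mathring{A}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Egr}{\mathcal{E}_{\mathrm{GR}}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}

\title{Bryant's correspondence for Willmore energies in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be an immersion of a closed manifold of even dimension $n$ into a Euclidean space, in any codimension, with induced metric $g$ and conformal Gauss map $Y$. We show that the Graham--Reichert energy of $\Phi$ equals $\Dr(g,Y)$, where $\Dr$ is a conformally invariant functional of an arbitrary metric and an arbitrary map. The metric $g$ is always critical for $\Dr$, and $\Phi$ is critical if and only if $Y$ is critical among all maps. This extends Martino's Paneitz identity for hypersurfaces of $\R^5$ and removes the constraint from its variational interpretation. For $n=4$, we extend his scalar curvature identity to every codimension and to degenerate Gauss maps. Finally, we prove that no identity of this second kind exists for $n\geq 6$, and that for $n\geq 4$ the dual of a critical hypersurface need not be critical.
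\end{abstract}

\section{Introduction}

Many conformally invariant functionals generalise the Willmore energy to submanifolds of higher dimension, and one would like to know which of them retain the structure of the two-dimensional theory. A natural candidate comes from the work of Graham--Witten \cite{GW}. An immersion $\Phi\colon\Sigma^n\to\R^{n+m}$ of a closed manifold of even dimension bounds a formal minimal submanifold of hyperbolic space. The area of this submanifold diverges, and the coefficient $\Er(\Phi)$ of the logarithmic divergence is conformally invariant. Graham--Reichert \cite{GR} identified its first variation for every even $n$. For $n=2$, it is a multiple of the Willmore energy. For $n=4$, it was computed in \cite{GR,Zhang}:
\begin{equation}\label{eq:Egr}
8\,\Er(\Phi)=\Egr(\Phi)\coloneqq\int_\Sigma\left(|\nabla^\perp H|^2-|\Arond_H|^2+3|H|^4\right)\dd\vol_g .
\end{equation}
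Here $g$ is the induced metric, $H$ is the mean curvature vector, $\Arond$ is the traceless second fundamental form, and $\Arond_H=\langle\Arond,H\rangle$.

For surfaces in $\R^3$, much of the theory rests on the conformal Gauss map $Y$, which sends a point to its mean curvature sphere, seen as a point of de Sitter space. Bryant's correspondence \cite{Bryant}, which has its roots in the work of Blaschke \cite{Blaschke}, can be split into five statements.
\begin{enumerate}
\item[(i)] Up to a topological term and a constant factor, the Willmore energy is the Dirichlet energy of $Y$.
\item[(ii)] The map $Y$ is conformal, that is, $g$ is a critical point of the Dirichlet energy of $Y$ among all metrics.
\item[(iii)] The surface is Willmore if and only if $Y$ is harmonic.
\item[(iv)] The Dirichlet energy of $Y$ is twice its area.
\item[(v)] The second envelope of the mean curvature spheres of a Willmore surface is Willmore where it is immersed.
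\end{enumerate}
We refer to \cite{Ejiri,Rigoli} for surfaces in higher codimension.

Martino \cite{Martino} found analogues of (i) and (iv) for hypersurfaces of $\R^5$. With $P_g$ the Paneitz operator and $\ggo$ the metric induced by $Y$, they read
\begin{align}
\Egr&=4\pi^2\chi(\Sigma)+\frac14\int_\Sigma\left(\scal{Y}{P_gY}-\frac43|\dd Y|^4-4\det\Arond\right)\dd\vol_g,\label{eq:M1}\\
\Egr&=4\pi^2\chi(\Sigma)+\frac{\operatorname{sign}(\det\Arond)}{2}\int_\Sigma\left(6-\Scal_\ggo\right)\dd\vol_\ggo\qquad\text{if $\det\Arond$ never vanishes.}\label{eq:M2}
\end{align}
He observed that $Y$ is in general not conformal. His version of (iii) only allows variations of $Y$ through conformal Gauss maps, and he left (v) aside. A comparison similar to \eqref{eq:M1} appears in Blitz--Gover--Waldron \cite{BGW}. Allen--Gover \cite{AG} defined an energy in every even dimension and codimension by applying the critical GJMS operator to the normal tractor projector, and they compared it with $\Er$ when $n=4$. We are not aware of such a comparison for $n\geq6$, nor of an unconstrained version of (ii) or (iii) for $\Er$ when $n\geq4$.

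In this work, we decide which of the five statements survive. The first three hold in full generality. Let $g$ be any metric on $\Sigma$, and let $Y$ be any map from $\Sigma$ into a pseudo-Riemannian manifold $(\mathcal N,h)$. On $\Sigma\times(0,\ve)$, we solve formally the Einstein equation coupled to the harmonic map equation,
\begin{equation}\label{eq:system}
\Ric_G+nG+U^*h=0,\qquad \tau_G(U)=0,
\end{equation}
where $G$ has conformal infinity $[g]$, the map $U$ has boundary value $Y$, and $\tau$ denotes the tension field. We let $\Dr(g,Y)$ be the coefficient of the logarithmic divergence of the volume of $G$, see Section~\ref{se:D}. It is the integral of a local expression in $g$ and $Y$, it depends on $g$ only through $[g]$, and its definition involves no immersion. In low dimensions, we have
\begin{align}
\Dr(g,Y)&=-\pi\chi(\Sigma)-\frac14\int_\Sigma|\dd Y|^2\,\dd\vol_g &&\text{if } n=2,\label{eq:D2}\\
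\Dr(g,Y)&=\frac1{32}\int_\Sigma\left(|\tau_g(Y)|^2+\frac13\left(\Scal_g+|\dd Y|^2\right)^2-\left|\Ric_g+Y^*h\right|^2\right)\dd\vol_g&&\text{if } n=4.\label{eq:D4}
\end{align}
In codimension $m$, the conformal Gauss map takes its values in the Grassmannian $\Gr$ of spacelike $m$-planes of Minkowski space. For $m=1$, this is de Sitter space modulo $\pm1$.

\begin{theoremIntro}\label{thm:main}
Let $n\geq2$ be even and $m\geq1$. Let $\Phi\colon\Sigma^n\to\R^{n+m}$ be a smooth immersion of a closed manifold, with induced metric $g$ and conformal Gauss map $Y\colon\Sigma\to\Gr$.
\begin{enumerate}
\item We have $\Er(\Phi)=\Dr(g,Y)$.
\item The metric $g$ is a critical point of $\Dr(\cdot,Y)$ among all Riemannian metrics on $\Sigma$.
\item The immersion $\Phi$ is a critical point of $\Er$ if and only if $Y$ is a critical point of $\Dr(g,\cdot)$ among all smooth maps from $\Sigma$ into $\Gr$.
\end{enumerate}
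\end{theoremIntro}

We add three comments.
\begin{enumerate}
\item No assumption is made on $\Arond$. For $n=2$, we recover (i)--(iii). For $n=4$ and $m=1$, the first assertion is equivalent to \eqref{eq:M1}, see Remark~\ref{rk:recover}. The second assertion replaces the conformality of $Y$. The third follows from a pointwise identity between the two Euler--Lagrange operators, given in \eqref{eq:pointwise}.

\item The proof rests on the observation that a minimal submanifold of hyperbolic space and its Gauss map solve \eqref{eq:system}, and that this Gauss map has boundary value $Y$. The two equations are classical separately: the first is Obata's form of the Gauss equation \cite{Obata}, and the second is a theorem of Ruh--Vilms type \cite{RV,Ishihara}.

\item The construction of $\Dr$ follows Fefferman--Graham \cite{FG} and Graham--Hirachi \cite{GH}, who treat the case of a constant map. B\'erard \cite{Berard} treats harmonic maps on a fixed Poincar\'e metric. Coupled expansions are familiar in physics \cite{HSS}. Functionals of the form \eqref{eq:D4} occur there as conformal anomalies \cite{LT,NO}, and also in Anselli's work on the $\varphi$-Bach tensor \cite{Anselli}.
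\end{enumerate}

In every dimension, $\Dr$ is an energy of Paneitz type. Let $P_n=(-\Delta_g)^{n/2}+\cdots$ be the critical GJMS operator and $Q_g$ be Branson's $Q$-curvature. We identify a plane in $\Gr$ with the orthogonal projector onto it, and we use the scalar product $\frac12\tr(\Pi\Pi')$ on endomorphisms.

\begin{propositionIntro}\label{prop:GJMS}
Let $n=2k$. For every metric $g$ and every map $Y\colon\Sigma\to\Gr$, we have
\[
(-4)^k\,k!\,(k-1)!\ \Dr(g,Y)=\int_\Sigma\left(2Q_g+\scal{Y}{P_nY}+R\right)\dd\vol_g .
\]
Here $R$ is a universal polynomial in $Y$, the curvature of $g$ and their covariant derivatives, and each of its monomials contains at least four factors $\nabla^jY$ with $j\geq1$.
\end{propositionIntro}

With Theorem~\ref{thm:main}, this compares $\Er$ with the energy of \cite{AG} in all even dimensions.

We turn to (iv). The hypothesis of \eqref{eq:M2} is restrictive. For instance, no immersion of $\s^4$ satisfies it, since the positive eigenspaces of $\Arond$ would form a proper subbundle of $T\s^4$. To remove it, and to allow any codimension, we work on the unit normal bundle $N^1\Sigma$. There, $Y$ defines a map $y$ into de Sitter space, which we perturb to $y+t\nu$, where $\nu$ is the lift of $\Phi$ to the light cone. For $n=4$ and $t\in\mathbb C\setminus\R$, the complex metric $\ggo_t$ induced by $y+t\nu$ is always nondegenerate. Its volume element is $\dd\mu_t=\det(t-\Arond_\xi)\,\dd\xi\,\dd\vol_g$, where $\xi$ is the unit normal. With $\B^m$ the unit ball of $\R^m$, we set
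\[
\Sr_t\coloneqq\frac{1}{2|\B^m|}\int_{N^1\Sigma}\big((m+1)(m+2)-\Scal_{\ggo_t}\big)\,\dd\mu_t .
\]

\begin{theoremIntro}\label{thm:scal}
Let $\Phi\colon\Sigma^4\to\R^{4+m}$ be any smooth immersion of a closed manifold. The limit $\Sr\coloneqq\lim_{\ve\to0}\Sr_{i\ve}$ exists, and
\[
\Egr=4\pi^2\chi(\Sigma)+\Sr+\frac{4}{|\B^m|}\int_{N^1\Sigma}\Big|\scal{\nabla^\perp H}{\xi}\big|_{\ker\Arond_\xi}\Big|^2\,\dd\xi\,\dd\vol_g .
\]
The last term vanishes if and only if, at almost every point, the image of $\dd y$ contains no nonzero lightlike vector. In particular, it vanishes if $\det\Arond_\xi\neq0$ almost everywhere.
\end{theoremIntro}

If $\det\Arond_\xi$ never vanishes, then $\Sr=\Sr_0$, and the case $m=1$ is \eqref{eq:M2}. One may hope for a similar formula in higher dimensions, with a more complicated curvature integrand. There is none.

\begin{theoremIntro}\label{thm:nogo}
Let $n\geq6$ be even. Let $F$ be a linear combination of complete contractions of the curvature tensor and its covariant derivatives, constants being allowed. Let $\Phi_0\colon\Sigma^n\to\R^{n+1}$ be an immersion of a closed connected manifold along which $\det\Arond$ never vanishes. Then
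\[
\Phi\longmapsto\Er(\Phi)-\int_\Sigma F(\ggo)\,\dd\vol_\ggo
\]
is not constant on any $C^\infty$-neighbourhood of $\Phi_0$.
\end{theoremIntro}

Statement (v) already fails in dimension four.

\begin{propositionIntro}\label{prop:dual}
For every even $n\geq4$, there is a germ of analytic hypersurface in $\R^{n+1}$, with $\det\Arond\neq0$, which solves the Euler--Lagrange equation of $\Er$ and whose second envelope is an immersed hypersurface that does not solve it. For $n=4$, a closed example is the stereographic image of $\s^1(\sqrt{3/8})\times\s^3(\sqrt{5/8})\subset\s^5$.
\end{propositionIntro}

The energy $\Er$ is also defined in curved ambient manifolds. Our method uses the flatness of the ambient conformal structure, and we do not treat that case.

\textbf{Structure of the paper:} Section~\ref{se:prelim} recalls the conformal Gauss map and the energy $\Er$. In Section~\ref{se:D}, we construct $\Dr$, compute its first variation and prove Proposition~\ref{prop:GJMS}. Theorem~\ref{thm:main} is proved in Section~\ref{se:main} and Theorem~\ref{thm:scal} in Section~\ref{se:scal}. Section~\ref{se:fail} contains the proofs of Theorem~\ref{thm:nogo} and Proposition~\ref{prop:dual}.

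\section{Immersions in $\R^{n+m}$}\label{se:prelim}

\subsection{Notation and the conformal Gauss map}

Throughout, $n=2k$ and $N=n+m$. We denote by $A$ the second fundamental form of $\Phi$, and we set $H=\frac1n\tr_gA$ and $\Arond=A-Hg$. For a normal vector $\xi$, we write $H_\xi=\scal H\xi$, and we regard $A_\xi=\scal A\xi$ and $\Arond_\xi$ as endomorphisms. For a hypersurface with unit normal $\nn$, we omit the subscript $\nn$. The $j$-th elementary symmetric function of the eigenvalues is denoted by $\sigma_j$.

Let $\R^{N+1,1}$ be $\R^{N+2}$ with the metric $\eta$ of signature $(+,\dots,+,-)$. For $z,v\in\R^N$, we set
\[
\nu_0(z)\coloneqq\left(z,\frac{|z|^2-1}2,\frac{|z|^2+1}2\right),\qquad \hat v\coloneqq\dd\nu_0(z)\,v=\big(v,\scal zv,\scal zv\big),\qquad e\coloneqq(0,1,1).
\]
The vectors $\nu_0$ and $e$ are null, and $\scal{\nu_0}{e}=-1$. The map $v\mapsto\hat v$ is an isometry onto their orthogonal complement. Let $\nu\coloneqq\nu_0\circ\Phi$. The conformal Gauss map is
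\begin{equation}\label{eq:Y}
Y(x)\coloneqq\{y(\xi):\xi\in N_x\Sigma\}\in\Gr,\qquad y(\xi)\coloneqq\hat\xi+H_\xi\,\nu .
\end{equation}
We have $T_Y\Gr=\mathrm{Hom}(Y,Y^\perp)$. The metric of $\Gr$ is $h(L,L)=\sum_\alpha\eta(Ly_\alpha,Ly_\alpha)$, where $(y_\alpha)$ is an orthonormal basis of $Y$. Its Levi-Civita connection is the one induced on $\mathrm{Hom}(Y,Y^\perp)$ by the flat connection of $\R^{N+1,1}$.

For a hypersurface, we identify $Y$ with the de Sitter-valued map $y(\nn)$. Then $\dd Y=(\dd H)\nu-\dd\nu\circ\Arond$, so that $\ggo\coloneqq Y^*\eta=g(\Arond\,\cdot,\Arond\,\cdot)$.

\subsection{The Graham--Reichert energy}

Consider the half-space $\{(z,s):s>0\}$ with the hyperbolic metric $s^{-2}(|\dd z|^2+\dd s^2)$. Given a family $u(\cdot,s)$ of normal vector fields along $\Phi$, let $M$ be $\Sigma\times(0,\ve)$ immersed by
\[
(x,s)\longmapsto\big(\Phi(x)+u(x,s),\,s\big).
\]
Let $G_M$ be its induced metric, $B$ its second fundamental form and $\vec H_M\coloneqq\tr B$. In terms of the Euclidean trace $\vec H^{\mathrm{euc}}_M$, we have
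\begin{equation}\label{eq:HM}
\vec H_M=s^2\left(\vec H^{\mathrm{euc}}_M+\frac{n+1}{s}\,\dr_s^\perp\right).
\end{equation}
We use the following result.

\begin{theorem}[{\cite[Sections 3 and 4]{GR}}]\label{thm:GR}
There is an even polynomial $u=\frac{s^2}{2}H+\cdots$ in $s$, unique modulo $s^{n+2}$, such that in Euclidean components
\[
\vec H_M=s^{n+2}\,\Hr+O(s^{n+3}),
\]
where $\Hr$ is a normal vector field along $\Phi$. Let $\Er(\Phi)$ be the coefficient of $\log(1/\delta)$ in the area of $M\cap\{s>\delta\}$ as $\delta\to0$. Then $\Er$ is conformally invariant, and its first variation is $\dot\Er=-\int_\Sigma\langle\Hr,\dot\Phi\rangle\,\dd\vol_g$.
\end{theorem}

The coefficients of $u$ are found recursively from \eqref{eq:HM}. Hence they, the field $\Hr$ and the integrand of $\Er$ are universal polynomials in $A$ and its covariant derivatives. The next lemma is only needed in Section~\ref{se:fail}. It is essentially contained in \cite{GR,Takeuchi}.

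\begin{lemma}\label{lm:lin}
Let $m=1$ and $c_n\coloneqq4^{-k}(k!)^{-2}$. At a minimal hypersurface, $\Hr$ vanishes, and its linearisation in the direction $f\nn$ is $c_nJ^{k+1}f$, where $J=\Delta_g+|A|^2$. For any hypersurface, $\Hr=nc_n\Delta_g^kH$ modulo terms with fewer than $n$ derivatives of $A$.
\end{lemma}

\begin{proof}
If $\Phi$ is minimal, then $u=0$ gives $\vec H_M=0$. By \eqref{eq:HM}, the linearisation of $\vec H_M$ in the direction $v(x,s)\nn$ is $s^2\big(\dr_s^2v-\frac{n+1}s\dr_sv+Jv\big)$. Take $v=\sum_{j=0}^kv_js^{2j}$ with $v_0=f$. We obtain $2j(n+2-2j)v_j=Jv_{j-1}$ for $1\leq j\leq k$, and the remainder is $s^{n+2}Jv_k=s^{n+2}c_nJ^{k+1}f$.

In general, by scaling, each monomial $\nabla^{j_1}A\cdots\nabla^{j_l}A$ of $\Hr$ satisfies $\sum(j_i+1)=n+1$. Those which contain $\nabla^nA$ are therefore linear. By the Codazzi equation, they add up to a multiple of $\Delta^kH$ modulo lower-order terms. Linearising at a hyperplane gives the constant.
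\end{proof}

\section{A conformal energy for metrics and maps}\label{se:D}

In this section, $\Sigma^n$ is closed, $g$ is any Riemannian metric on $\Sigma$, and $Y\colon\Sigma\to(\mathcal N,h)$ is any smooth map into a pseudo-Riemannian manifold.

\subsection{Residues and fillings}

Let $\mu=\phi\,\dd r\,\dd\vol_g$ be a density on $\Sigma\times(0,\ve)$ such that $r^l\phi$ is smooth up to $r=0$ for some integer $l$. We define $\Res\mu$ as the integral over $\Sigma$ of the coefficient of $r^{-1}$ in $\phi$. Equivalently, it is the coefficient of $\log(1/\delta)$ in $\int_{r>\delta}\mu$.

The residue is invariant under diffeomorphisms of $\Sigma\times[0,\ve)$ fixing the boundary. Indeed, changing the defining function modifies the integral by $\int_\Sigma\int_\delta^{\delta b(x,\delta)}\phi$ with $b$ smooth and positive, and this has no $\log\delta$ term. The residue of a divergence is zero, since the $r$-derivative of a Laurent series has no $r^{-1}$ term.

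For a metric $G$ and a map $U$, we write $E\coloneqq\Ric_G+nG+U^*h$ and $\tau\coloneqq\tau_G(U)$.

\begin{definition}\label{def:filling}
A \emph{filling} of $(g,Y)$ is a metric $G$ and a map $U$ on $\Sigma\times(0,\ve)$ with the following properties. The metric $r^2G$ and the map $U$ extend smoothly to $r=0$, where they induce $g$ and $Y$, and
\[
|E|_G=O(r^n),\qquad\tr_GE=O(r^{n+1}),\qquad\tau=O(r^n).
\]
The last condition is understood in charts of $\mathcal N$. We associate with a filling the quantities
\[
\Dr\coloneqq\Res(\dd\vol_G),\qquad\Or\coloneqq(r^{2-n}E)\big|_{T\Sigma},\qquad\Tr\coloneqq(r^{-n}\tau)\big|_\Sigma .
\]
\end{definition}

\begin{proposition}\label{pr:filling}
Every pair $(g,Y)$ has a filling. The quantities $\Dr$, $\Or$ and $\Tr$ do not depend on the filling, and $\Dr$ depends only on $[g]$ and $Y$.
\end{proposition}

\begin{proof}
We adapt the proof of \cite[Theorem 2.1]{GH}. Suppose first that
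\begin{equation}\label{eq:normal}
G=r^{-2}(\dd r^2+g_r),\qquad g_0=g .
\end{equation}
We use the index $0$ and a prime for the $r$-direction. Traces and covariant derivatives refer to $g_r$. The formulae of \cite[Section 2]{GH} give
\begin{align}
E_{ij}&=-\tfrac12g''_{ij}+\tfrac12g^{pq}g'_{ip}g'_{jq}-\tfrac14(\tr g')g'_{ij}+\tfrac1{2r}\big((n-1)g'_{ij}+(\tr g')g_{ij}\big)+\Ric(g_r)_{ij}+h(\dr_iU,\dr_jU),\label{eq:Eij}\\
E_{0i}&=\tfrac12g^{pq}\big(\nabla_qg'_{ip}-\nabla_ig'_{pq}\big)+h(U',\dr_iU),\nonumber\\
E_{00}&=-\tfrac12\tr g''+\tfrac14|g'|^2+\tfrac1{2r}\tr g'+h(U',U'),\label{eq:E00}
\end{align}
and we have
\begin{equation}\label{eq:tau}
\tau=r^2\left(\nabla_{\dr_r}U'+\Big(\tfrac12\tr g'-\tfrac{n-1}r\Big)U'+\tau_{g_r}\big(U(\cdot,r)\big)\right).
\end{equation}
Let $l\geq1$. If we change $g_r$ by $r^la+O(r^{l+1})$ and $U$ by $r^lb+O(r^{l+1})$, then these quantities change by
\begin{equation}\label{eq:indicial}
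\begin{aligned}
\delta E_{ij}&=\tfrac l2\,r^{l-2}\big((n-l)a_{ij}+(\tr a)g_{ij}\big)+O(r^{l-1}),\\
\delta E_{00}&=-\tfrac{l(l-2)}2\,r^{l-2}\tr a+O(r^{l-1}),\\
\delta\tau&=l(l-n)\,r^l\,b+O(r^{l+1}).
\end{aligned}
\end{equation}
For $l<n$, the map $a\mapsto(n-l)a+(\tr a)g$ is invertible.

\emph{Existence.} We take $g_r=g+\sum r^la_l$ and $U=\exp_Y(\sum r^lb_l)$, with sums over even $l$ between $2$ and $n$. Then $E_{ij}$, $E_{00}$ and $\tau$ are smooth and even in $r$, and $E_{0i}$ is smooth and odd. By \eqref{eq:indicial}, we can choose $a_l$ and $b_l$ successively for $l<n$, and then $b_n=0$ and $a_n$ proportional to $g$, so that
\[
E_{ij}=O(r^{n-2}),\qquad g^{ij}E_{ij}=O(r^n),\qquad\tau=O(r^n).
\]
The remaining components are controlled by the Bianchi identity $\operatorname{div}_GE-\frac12\dd\tr_GE=h(\tau,\dd U)$, which reads
\begin{align*}
\left(\dr_r-\tfrac{2(n-1)}r+\tr g'\right)E_{00}&=g^{ij}E'_{ij}-2\nabla^jE_{0j}+2r^{-2}h(\tau,U'),\\
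2\left(\dr_r-\tfrac{n-1}r+\tfrac12\tr g'\right)E_{0i}&=\dr_iE_{00}+\nabla_iE_j{}^j-2\nabla^jE_{ij}+2r^{-2}h(\tau,\dr_iU).
\end{align*}
Since $g'$ and $U'$ are $O(r)$, the first right-hand side is $-2\nabla^jE_{0j}+O(r^{n-1})$. The second is $\dr_iE_{00}+O(r^{n-2})$.

Assume that $E_{00}=O(r^p)$ for an even $p\leq n-2$, as is the case for $p=0$. The second equation has indicial root $n-1>p$, so it gives $E_{0i}=O(r^{p+1})$. The first has indicial root $2(n-1)>p$, so it then gives $E_{00}=O(r^{p+2})$. By induction, $E_{00}=O(r^n)$ and $E_{0i}=O(r^{n-1})$. Thus $(G,U)$ is a filling. We call it the \emph{standard filling}. Its coefficients are differential expressions in $g$ and $Y$, and its tensor $\Or$ is traceless.

\emph{Uniqueness.} For any filling, the condition on $E$ forces $|\dd r|_{r^2G}=1$ on $\Sigma$. By \cite[Lemma 5.2]{GL}, a diffeomorphism which fixes $\Sigma$ and preserves $r$ to first order puts $G$ in the form \eqref{eq:normal}. This does not affect $\Dr$, $\Or$ or $\Tr$. By \eqref{eq:indicial} and induction on $l<n$, the pair $(g_r,U)$ now differs from the standard filling by $(r^na,r^nb)+O(r^{n+1})$. By \eqref{eq:indicial} with $l=n$, the traces $\tr_GE=r^2(E_{00}+g^{ij}E_{ij})$ differ by $nr^n\tr a+O(r^{n+1})$. Hence $\tr a=0$. It follows that the two fillings have the same $\Or$ and $\Tr$, and the same $\det g_r$ modulo $r^{n+1}$. They therefore have the same $\Dr$.

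Finally, replacing $r$ by $e^\omega r$ turns a filling of $(g,Y)$ into a filling of $(e^{2\omega}g,Y)$ with the same residue.
\end{proof}

\subsection{The first variation}

\begin{proposition}\label{pr:variation}
Along any smooth family of metrics and maps, we have
\[
\dot\Dr=\frac1{2n}\int_\Sigma\scal{\Or}{\dot g}\dd\vol_g+\frac1n\int_\Sigma h(\Tr,\dot Y)\,\dd\vol_g .
\]
\end{proposition}

\begin{proof}
We use the standard fillings, which depend smoothly on the parameter. Let
\[
\Lambda(G,U)\coloneqq\big(\Scal_G+n(n-1)+|\dd U|^2_G\big)\dd\vol_G=(\tr_GE-2n)\,\dd\vol_G .
\]
Since $\tr_GE=O(r^{n+1})$, we have $\Res\Lambda=-2n\Dr$. The usual variation formulae for the Einstein--Hilbert and Dirichlet integrands give
\begin{equation}\label{eq:dLambda}
\dot\Lambda=\left(-\big\langle E-\tfrac12(\tr_GE)G,\dot G\big\rangle_G-2h(\tau,\dot U)+\operatorname{div}_GV\right)\dd\vol_G ,
\end{equation}
where $V$ is a vector field with a Laurent expansion in $r$. The divergence has no residue. Since $\dot G=r^{-2}\dot g_r$, the other two terms add up to $-r^n\big(\scal{\Or}{\dot g}+2h(\Tr,\dot Y)\big)+O(r^{n+1})$. We conclude because $\dd\vol_G=r^{-n-1}(1+O(r))\,\dd r\,\dd\vol_g$.
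\end{proof}

\subsection{Explicit formulae}

\begin{proof}[Proof of \eqref{eq:D2} and \eqref{eq:D4}]
Set $\rho\coloneqq\Ric_g+Y^*h$. If $n=2$, the trace of \eqref{eq:Eij} gives $\tr a_2=-\frac12\tr\rho$. Hence $\Dr=\frac12\int\tr a_2=-\frac14\int\tr\rho$, which is \eqref{eq:D2}.

If $n=4$, the leading terms of \eqref{eq:Eij} and \eqref{eq:tau}, and the $r^2$ term of \eqref{eq:E00}, give
\[
2a_2+(\tr a_2)g=-\rho,\qquad 4b_2=\tau_g(Y),\qquad 4\tr a_4=|a_2|^2+4|b_2|^2 .
\]
The coefficient of $r^4$ in $(\det g_r/\det g)^{1/2}$ is therefore
\[
\frac12\tr a_4-\frac14|a_2|^2+\frac18(\tr a_2)^2=\frac18\big((\tr a_2)^2-|a_2|^2\big)+\frac12|b_2|^2=\frac1{32}\left(\frac13(\tr\rho)^2-|\rho|^2+|\tau_g(Y)|^2\right).\qedhere
\]
\end{proof}

\begin{remark}\label{rk:recover}
Let $n=4$ and let $Y$ take its values in de Sitter space. Then $|\tau_g(Y)|^2=|\Delta Y|^2-|\dd Y|^4$. With $W$ the Weyl tensor of $g$, the Chern--Gauss--Bonnet formula turns \eqref{eq:D4} into
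\[
32\,\Dr=16\pi^2\chi(\Sigma)+\int_\Sigma\left(\scal{Y}{P_gY}-\frac23|\dd Y|^4-|Y^*\eta|^2-\frac12|W|^2\right)\dd\vol_g .
\]
For a hypersurface, we have $|\dd Y|^2=|\Arond|^2$, $|Y^*\eta|^2=\tr\Arond^4=\frac12|\Arond|^4-4\det\Arond$ and $|W|^2=\frac73|\Arond|^4-4\tr\Arond^4$. The identity $\Egr=8\Dr$ is then exactly \eqref{eq:M1}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:GJMS}]
Let $G_0$ be the metric of the standard filling of $g$ with a constant map. Let $U_0$ be an even, endomorphism-valued solution of $\Delta_{G_0}U_0=O(r^n)$ with boundary value $Y$. By Graham--Zworski \cite{GZ}, we have
\begin{equation}\label{eq:GZ}
\Res(\dd\vol_{G_0})=\frac{2\int_\Sigma Q_g\,\dd\vol_g}{(-4)^k\,k!\,(k-1)!},\qquad(r^{-n}\Delta_{G_0}U_0)\big|_\Sigma=\frac{4\,P_nY}{(-4)^k\,((k-1)!)^2}.
\end{equation}
Among polynomial expressions in $Y$, the curvature and their derivatives, let $\mathcal I$ be the ideal generated by the $\nabla^jY$ with $j\geq1$. Let $(G,U)$ be the standard filling of $(g,Y)$. The residue of $\Lambda$ only involves the Taylor coefficients of $g_r$ of order at most $n$ and those of $U$ of order less than $n$.

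In terms of projectors, $\tau=\Delta_GU-2(1-2U)\tr_G(\dd U\,\dd U)$. Both this nonlinearity and $U^*h$ are quadratic in $\dd U$. The recursion \eqref{eq:indicial} then shows that the relevant coefficients of $G-G_0$ and $U-U_0$ lie in $\mathcal I^2$, while those of $\dd U_0$ lie in $\mathcal I$.

We expand $\Lambda(G,U)$ around $(G_0,U_0)$, using \eqref{eq:dLambda} for the flat target. The terms of order at least two in the differences lie in $\mathcal I^4$, and so does the pairing of $U_0^*h$ with $G-G_0$. The other linear terms are divergences, or products of $\Ric_{G_0}+nG_0$ or $\Delta_{G_0}U_0$, which are $O(r^n)$, with a difference that is $O(r^2)$. They have no residue. Modulo the integral of an element of $\mathcal I^4$, we obtain
\[
-2n\Dr\equiv-2n\Res(\dd\vol_{G_0})+\Res\big(|\dd U_0|^2\dd\vol_{G_0}\big)=-2n\Res(\dd\vol_{G_0})-\Res\big(\scal{U_0}{\Delta_{G_0}U_0}\dd\vol_{G_0}\big).
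\]
It remains to insert \eqref{eq:GZ}.
\end{proof}

\section{The conformal Gauss map as a boundary value}\label{se:main}

In this section, we prove Theorem~\ref{thm:main}. Let $M$ be given by Theorem~\ref{thm:GR}. We identify the half-space with a sheet of the hyperboloid $\{\eta(X,X)=-1\}$ through the isometry
\[
X(z,s)\coloneqq\frac1s\,\nu_0(z)+\frac s2\,e .
\]
Its differential sends the vector $s(v,w)$, with $(v,w)\in\R^N\times\R$, to
\begin{equation}\label{eq:dX}
\hat v-\frac ws\Big(\nu_0-\frac{s^2}2e\Big).
\end{equation}
The normal space of $M$ in the hyperboloid is a spacelike $m$-plane of $\R^{N+1,1}$. This defines the Gauss map $\Gamma\colon M\to\Gr$. We also regard $\Gamma$ as a vector bundle over $M$.

\begin{lemma}\label{lm:boundary}
The map $\Gamma$ extends smoothly to $s=0$, where it equals $Y$. Moreover, $\vec H_M=s^{n+1}Z$ in $\R^{N+1,1}$, where $Z$ is a section of $\Gamma$ which is smooth up to $s=0$ and equals $y(\Hr)$ there.
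\end{lemma}

\begin{proof}
The normal vectors of $M$ in the half-space are the $(v,-\scal{v}{\dr_su})$ with $v$ orthogonal to $\dr_i(\Phi+u)$ for all $i$. By \eqref{eq:dX}, the plane $\Gamma$ consists of the vectors
\[
\hat v+\scal{v}{s^{-1}\dr_su}\Big(\nu_0-\frac{s^2}2e\Big).
\]
The field $s^{-1}\dr_su$ is smooth and equals $H$ at $s=0$. Comparing with \eqref{eq:Y} gives the first claim. The second follows from the same formula and Theorem~\ref{thm:GR}.
\end{proof}

\begin{lemma}\label{lm:gauss}
The pair $(G_M,\Gamma)$ satisfies $E=\langle\vec H_M,B\rangle$. For $\zeta\in\Gamma$, its tension field is given by
\[
\tau\,\zeta=-\langle\nabla^\perp\vec H_M,\zeta\rangle^\sharp-\langle\vec H_M,\zeta\rangle X ,
\]
where $\sharp$ denotes the tangent vector dual to a $1$-form for $G_M$.
\end{lemma}

\begin{proof}
We have $\Gamma^\perp=TM\oplus\R X$ and $\dd\Gamma(v)\zeta=-B_\zeta v$. Hence $\Gamma^*h=\sum_\alpha B_{\zeta_\alpha}^2$ for an orthonormal basis $(\zeta_\alpha)$ of $\Gamma$. The traced Gauss equation $\Ric=-nG_M+\langle\vec H_M,B\rangle-\sum_\alpha B^2_{\zeta_\alpha}$ is the first claim.

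For a tangent field $V$, the $\Gamma^\perp$-component of $\dr_vV$ is $\nabla_vV+\scal vVX$. Choose an orthonormal tangent frame $(e_a)$ and an extension of $\zeta$ that are parallel at the point under consideration. Then
\[
\tau\,\zeta=-\sum_a\big(\dr_{e_a}(B_\zeta e_a)\big)^{\Gamma^\perp}=-\sum_a(\nabla_{e_a}B)_\zeta\,e_a-(\tr B_\zeta)X .
\]
The Codazzi equation identifies the last sum with $\langle\nabla^\perp\vec H_M,\zeta\rangle^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The metric $s^2G_M$ is smooth up to the boundary, where it equals $\dd s^2+g$. Since $\Gamma$ is smooth up to the boundary, we have $|B|^2=\tr_{G_M}\Gamma^*h=O(s^2)$. Lemmas~\ref{lm:boundary} and \ref{lm:gauss} give
\begin{equation}\label{eq:Esmall}
|E|_{G_M}\leq|\vec H_M|\,|B|=O(s^{n+2}).
\end{equation}
We now expand the tension field. In the coordinates $(x,s)$ of $M$, we have
\[
sX=\nu+O(s),\qquad s^2\dr_sX=-\nu+O(s),\qquad s^2\dr_iX=O(s).
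\]
Thus $\beta^\sharp=-\beta(\dr_s)\nu+O(s)$ in $\R^{N+1,1}$, for any $1$-form $\beta$ which is smooth up to the boundary. Let $\zeta$ be a smooth section of $\Gamma$. Since $\langle\nabla^\perp\vec H_M,\zeta\rangle=s^n\big((n+1)\scal Z\zeta\dd s+O(s)\big)$, we obtain
\[
\tau\,\zeta=(n+1)s^n\scal Z\zeta\nu-s^n\scal Z\zeta\nu+O(s^{n+1})=n\,s^n\scal Z\zeta\nu+O(s^{n+1}).
\]
Together with \eqref{eq:Esmall}, this shows that $(G_M,\Gamma)$ is a filling of $(g,Y)$. By Proposition~\ref{pr:filling}, we may use it to compute $\Dr$, $\Or$ and $\Tr$. We find $\Dr(g,Y)=\Res(\dd\vol_{G_M})=\Er(\Phi)$, and
\begin{equation}\label{eq:pointwise}
\Or=0,\qquad\Tr\big(y(\xi)\big)=n\scal{\Hr}{\xi}\nu\quad\text{for all }\xi\in N\Sigma .
\end{equation}
By Proposition~\ref{pr:variation}, the first identity is the second assertion of the theorem. Since $h$ is nondegenerate, the same proposition shows that $Y$ is critical among all maps if and only if $\Tr=0$. As $\nu$ never vanishes, this is equivalent to $\Hr=0$, that is, to $\Phi$ being critical for $\Er$.
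\end{proof}

\section{The scalar curvature identity in dimension four}\label{se:scal}

In this section, we prove Theorem~\ref{thm:scal}. Let $n=4$, and let $d\coloneqq m+3$ be the dimension of $N^1\Sigma$. We fix $t\in\mathbb C\setminus\R$ and set $\lambda\coloneqq H_\xi+t$ and $C\coloneqq t-\Arond_\xi$. On $N^1\Sigma$, we have
\begin{equation}\label{eq:dy}
\dd(y+t\nu)=(\dd\lambda)\,\nu+\widehat{\omega},\qquad\omega\coloneqq\dd\xi+\lambda\,\dd\Phi=C\,\dd\Phi+\nabla^\perp\xi .
\end{equation}
The form $\omega$ takes its values in the complexification of $\xi^\perp\subset\R^N$, and $\ggo_t=\scal\omega\omega$, with scalar products extended bilinearly. As $\Arond_\xi$ has real eigenvalues, $C$ is invertible and $\ggo_t$ is nondegenerate. Its Levi-Civita connection and curvature are defined by the usual formulae. The divergence theorem holds for $\dd\mu_t=\det C\,\dd\xi\,\dd\vol_g$.

Let $w$ be the tangent vector dual to $\scal{\nabla^\perp H}{\xi}$. In the splitting $\xi^\perp=T\Sigma\oplus(N\Sigma\cap\xi^\perp)$, we have
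\begin{equation}\label{eq:Sv}
\dd\Phi=S\omega,\qquad\dd\lambda=\scal v\omega,\qquad\text{where}\quad S\coloneqq C^{-1}\oplus0,\qquad v\coloneqq\big(C^{-1}w,\ H-H_\xi\xi\big).
\end{equation}

\begin{lemma}\label{lm:scal}
Let $T\coloneqq\sigma_2(S)-\sigma_1(S)S+S^2$. Then
\[
\frac12\int_{N^1\Sigma}\Scal_{\ggo_t}\,\dd\mu_t=\int_{N^1\Sigma}\big(\sigma_2(1-\lambda S)+\scal{Tv}{v}\big)\,\dd\mu_t .
\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be a local orthonormal frame of $\xi^\perp$. Let $\theta^i$, $\psi^i$ and $\omega^i=\psi^i+\lambda\theta^i$ be the components of $\dd\Phi$, $\dd\xi$ and $\omega$, and let $\alpha^{ij}\coloneqq\scal{e_i}{\dd e_j}$. The Euclidean structure equations are
\[
\dd\theta^i+\alpha^{ij}\wedge\theta^j=0,\qquad\dd\psi^i+\alpha^{ij}\wedge\psi^j=0,\qquad\theta^j\wedge\psi^j=0,\qquad\dd\alpha^{ij}+\alpha^{il}\wedge\alpha^{lj}=\psi^i\wedge\psi^j .
\]
Hence $\dd\omega^i+\alpha^{ij}\wedge\omega^j=\dd\lambda\wedge\theta^i$. The antisymmetric matrix $K^{ij}\coloneqq v_j\theta^i-v_i\theta^j$ satisfies $K^{ij}\wedge\omega^j=-\dd\lambda\wedge\theta^i$. Therefore $\alpha+K$ is the Levi-Civita connection of $\ggo_t$. If $D$ denotes its exterior covariant derivative, its curvature is
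\[
\Omega^{ij}=\psi^i\wedge\psi^j-K^{il}\wedge K^{lj}+DK^{ij}.
\]
We have $\Scal_{\ggo_t}=\sum_{i,j}\Omega^{ij}(E_i,E_j)$, where $(E_i)$ is the frame dual to $(\omega^i)$. The term $DK$ contributes the divergence of a globally defined vector field. Since $\psi=(1-\lambda S)\omega$, the first term contributes $2\sigma_2(1-\lambda S)$. Finally, with $\theta_v\coloneqq v_l\theta^l$, we have
\[
K^{il}\wedge K^{lj}=v_j\,\theta^i\wedge\theta_v+v_i\,\theta_v\wedge\theta^j-\scal vv\,\theta^i\wedge\theta^j .
\]
Its contraction is $2\sigma_1(S)\scal{Sv}v-2\scal{S^2v}v-2\sigma_2(S)\scal vv=-2\scal{Tv}v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scal}]
We have $\det C\cdot\sigma_j(S)=\sigma_{4-j}(C)$, and
\[
\sigma_2(1-\lambda S)=\binom d2-(m+2)\lambda\,\sigma_1(S)+\lambda^2\sigma_2(S).
\]
Let $c_1,\dots,c_4$ be the eigenvalues of $C$, whose sum is $4t$. On the $i$-th eigenvector, $\det C\cdot T$ acts by $c_i(4t-c_i)$. On $N\Sigma\cap\xi^\perp$, it acts by $\sigma_2(C)$. By \eqref{eq:Sv}, we obtain
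\[
\det C\,\scal{Tv}v=4t\scal{C^{-1}w}w-|w|^2+\sigma_2(C)\big(|H|^2-H_\xi^2\big).
\]
Since $\frac12(m+1)(m+2)-\binom d2=-(m+2)$, Lemma~\ref{lm:scal} gives
\[
|\B^m|\,\Sr_t=\int_{N^1\Sigma}\Big(|w|^2-4t\scal{C^{-1}w}w-(m+2)\big(\det C-\lambda\sigma_3(C)\big)-\big(\lambda^2+|H|^2-H_\xi^2\big)\sigma_2(C)\Big)\dd\xi\,\dd\vol_g .
\]
Let $t=i\ve$ and $\ve\to0$. The operator $tC^{-1}$ has norm at most $1$ and converges pointwise to the orthogonal projector $\Pi$ onto $\ker\Arond_\xi$. The other terms are polynomial in $t$. We have $\sigma_2(\Arond_\xi)=-\frac12|\Arond_\xi|^2$ and
\[
\det\Arond_\xi+H_\xi\,\sigma_3(\Arond_\xi)=\det A_\xi-H_\xi^4+\frac12H_\xi^2|\Arond_\xi|^2 .
\]
By dominated convergence, the limit $\Sr$ exists and
\[
|\B^m|\,\Sr=\int_{N^1\Sigma}\left(|w|^2-4|\Pi w|^2+\frac12|H|^2|\Arond_\xi|^2+(m+2)\Big(H_\xi^4-\frac12H_\xi^2|\Arond_\xi|^2-\det A_\xi\Big)\right)\dd\xi\,\dd\vol_g .
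\]
We integrate over the fibres, using
\[
\int_{\s^{m-1}}\xi_a\xi_b=|\B^m|\,\delta_{ab},\qquad(m+2)\int_{\s^{m-1}}\xi_a\xi_b\xi_c\xi_e=|\B^m|\,(\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}).
\]
The terms which involve neither $\Pi$ nor $\det A_\xi$ give $|\B^m|$ times
\[
|\nabla^\perp H|^2+\frac12|H|^2|\Arond|^2+3|H|^4-\frac12\big(|H|^2|\Arond|^2+2|\Arond_H|^2\big),
\]
which is the integrand of \eqref{eq:Egr}. By the Gauss--Bonnet theorem, $\int_{N^1\Sigma}\det A_\xi=|\s^{m+3}|\,\chi(\Sigma)$, and we have $(m+2)|\s^{m+3}|=4\pi^2|\B^m|$. This proves the identity.

By \eqref{eq:dy} with $t=0$, the vector $\dd y(V)$ is null if and only if $V$ is the horizontal lift of a vector of $\ker\Arond_\xi$. In that case, $\dd y(V)=\scal wV\nu$. Hence $\Pi w=0$ exactly at the points where the image of $\dd y$ contains no nonzero null vector.
\end{proof}

\section{Limits of the correspondence}\label{se:fail}

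In this section, $m=1$.

\subsection{No intrinsic formula in dimension at least six}

The idea is that all minimal hypersurfaces of $\R^{n+1}$ with $\det A\neq0$ have the same metric $\ggo$, namely the round one. The second variation of $\Er$ at these hypersurfaces is too singular to come from a functional of $\ggo$.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Assume that the difference is constant near $\Phi_0$.

\emph{Step 1: reduction to a local identity.} Up to changing the sign of $F$, the second functional equals $\mathcal F\coloneqq\int F(\ggo)\det\Arond\,\dd\vol_g$ near $\Phi_0$. Write hypersurfaces locally as graphs. The Euler--Lagrange expression of $\Er-\mathcal F$, multiplied by a large power of $\det\Arond$, is a real-analytic function on a space of finite jets of the graph function. This space is connected, and the function vanishes on an open subset of it. It therefore vanishes identically. Consequently, $\Er$ and $\mathcal F$ change by the same amount under small compactly supported deformations of any piece of hypersurface with $\det\Arond\neq0$.

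\emph{Step 2: second variation at a minimal hypersurface.} Let $\ggo_0$ be the round metric on $\s^n$. Let $\varphi$ be a function on a small open subset of $\s^n$ such that $S\coloneqq\nabla^2\varphi+\varphi\,\mathrm{Id}$ is invertible. The map $p\mapsto\varphi(p)p+\nabla\varphi(p)$ has differential $S$. It is an immersion with unit normal $-p$, and
\[
g=\ggo_0(S\,\cdot,S\,\cdot),\qquad A=S^{-1},\qquad\ggo=\ggo_0\big((1-HS)\,\cdot,(1-HS)\,\cdot\big).
\]
Assume that $\sigma_{n-1}(S)=0$. Then $H=0$ and $\ggo=\ggo_0$. For $f$ with compact support, the variation $\varphi-tf$ has normal velocity $f$, so that $n\dot H=Jf$. Hence $\dot\ggo=-\frac2n(Jf)S$, and $\ddot\ggo$ is a quadratic form in the $2$-jet of $f$.

Let $\mathcal K$ be the formally self-adjoint differential operator on $\s^n$ which represents the Hessian of $\int F(\ggo)\,\dd\vol_\ggo$ at $\ggo_0$. It does not depend on $\varphi$. Define a scalar operator by $\mathcal La\coloneqq\scal{S}{\mathcal K(aS)}_{\ggo_0}$. Since $\dd\vol_g=|\det S|\,\dd\vol_{\ggo_0}$, we have
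\[
\ddot{\mathcal F}=\frac4{n^2}\int(Jf)\,\frac{\mathcal L(Jf)}{\det S}\,\dd\vol_g+q(f),
\]
where $q(f)$ is the integral of a quadratic form in the $2$-jet of $f$. On the other hand, Lemma~\ref{lm:lin} gives $\ddot\Er=-c_n\int fJ^{k+1}f\,\dd\vol_g$. By Step 1, the formally self-adjoint operator
\[
J\circ\left(c_nJ^{k-1}+\frac4{n^2\det S}\,\mathcal L\right)\circ J
\]
has order at most $4$. As $J$ is elliptic of order $2$, the middle factor has order zero. Therefore $\mathcal L$ has order $n-2$. Its principal symbol at a covector $\zeta$ is, up to a nonzero constant depending only on $n$,
\begin{equation}\label{eq:symbol}
\det S\cdot|S^{-1}\zeta|_{\ggo_0}^{\,n-2}.
\end{equation}

\emph{Step 3: a degenerating family.} We use the coordinates $p=(x,1)/\sqrt{1+|x|^2}$ and write $\varphi=\phi/\sqrt{1+|x|^2}$. As a bilinear form, $S=D^2\phi/\sqrt{1+|x|^2}$. The equation $\sigma_{n-1}(S)=0$ is analytic, and affine in $\dr_1^2\phi$. For a small parameter $\delta$, we prescribe on $\{x_1=0\}$ the data
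\[
\phi=\tfrac12\big(\delta x_2^2+x_3^2+\dots+x_n^2\big),\qquad\dr_1\phi=0 .
\]
At $x=0$, the equation reads $(1+(n-2)\delta)\,\dr_1^2\phi+\delta=0$, so these data are noncharacteristic, even for $\delta=0$. The Cauchy--Kovalevskaya theorem gives a solution which is analytic in $(x,\delta)$ near $(0,0)$, with
\[
S(0)=\operatorname{diag}\left(\frac{-\delta}{1+(n-2)\delta},\ \delta,\ 1,\dots,1\right).
\]
For $\delta\neq0$, Step 2 applies in a neighbourhood of $x=0$. The coefficients of $\mathcal L$ at $x=0$ are fixed polynomials in the derivatives of $\phi$ at $0$, so they remain bounded as $\delta\to0$. However, for $\zeta=\dd x_2$, the absolute value of \eqref{eq:symbol} is asymptotic to $|\delta|^{4-n}$. This is a contradiction when $n\geq6$.
\end{proof}

\subsection{The second envelope}

If $\det\Arond\neq0$, then $Y$ is a spacelike immersion of codimension two in de Sitter space. Its normal plane contains $\nu$ and a unique null vector $\nu^*$ with $\scal\nu{\nu^*}=-1$. The line $\R\nu^*$ defines the second envelope $\Phi^*$, which is the dual in the sense of Bryant. The equation $\Hr=0$ is conformally invariant, so we may read it for $\Phi^*$ in any stereographic chart.

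\begin{proof}[Proof of Proposition~\ref{prop:dual}]
\emph{The local example.} By Lemma~\ref{lm:lin}, the equation $\Hr=0$ for a graph is analytic, quasilinear and elliptic of order $n+2$. By the Cauchy--Kovalevskaya theorem, every $(n+1)$-jet at $0$ is the jet of an analytic solution. By the same theorem with a parameter, every analytic solution of the linearised equation is tangent to a family of solutions.

Let $S^*$ be the shape operator of $Y$ in the direction $\nu^*$. The metric $g^*$ induced by $\nu^*$ is $\ggo(S^*\cdot,S^*\cdot)$. Moreover, $\ggo(S^*\cdot,\cdot)=\scal{\dr^2Y}{\nu^*}$ equals $-\dr^2H$ plus terms which depend only on the $3$-jet of $\Phi$. The Hessian of $H$ at $0$ can be prescribed freely through the $4$-jet, and $4\leq n+1$. We can therefore choose a solution $\Phi$ such that, at $0$, we have $\det\Arond\neq0$, the operator $S^*$ is invertible, and $g^*$ is not proportional to $g$. Then $\Phi^*$ is immersed near $0$. We take coordinates with $g_{ij}(0)=\delta_{ij}$.

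Suppose that the second envelopes of $\Phi$ and of all nearby solutions are solutions. Let $f$ be the normal velocity of a family of solutions through $\Phi$. The normal velocity $f^*$ of the second envelopes is a nonzero multiple of $\scal{Y}{\dot\nu^*}=-\langle\dot Y,\nu^*\rangle$. By \eqref{eq:Y}, it is a nonzero multiple of $\Delta_gf$ plus lower-order terms. The linearised equation for $\Phi^*$ then gives
\begin{equation}\label{eq:dual}
\Delta_{g^*}^{k+1}\Delta_gf+(\text{terms of order less than }n+4)=0 .
\end{equation}
Choose a complex covector $\zeta$ at $0$ which is null for $g$ but not for $g^*$. Let $p\coloneqq|x|^2(\zeta\cdot x)^{n+2}$. For the flat Laplacian, $\Delta p=(6n+8)(\zeta\cdot x)^{n+2}$ and $\Delta^2p=0$. Hence the linearisation of $\Hr$ at $\Phi$ sends $p$ to $O(|x|^3)$. The solution $f$ of the linearised equation with the same Cauchy data as $p$ on $\{x_1=0\}$ thus satisfies $f=p+O(|x|^{n+5})$. Its real and imaginary parts both satisfy \eqref{eq:dual}. Evaluating at $0$ gives $g^*(\zeta,\zeta)^{k+1}=0$, a contradiction.

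\emph{The closed example.} Let $\Psi_\theta$ be the inclusion of $\s^1(\cos\theta)\times\s^3(\sin\theta)$ in $\s^5$, and let $z\coloneqq\tan^2\theta$. For the normal $\dr_\theta\Psi_\theta$, the principal curvatures are $\tan\theta$ and, with multiplicity three, $-\cot\theta$. In particular, $\det\Arond\neq0$. For hypersurfaces of $\s^5$, formula (1.2) of \cite{GR} reads
\[
8\,\Er=\int\left(|\nabla H|^2-H^2|A|^2+7H^4+6H^2+3\right)\dd\vol_g .
\]
Here $4H=(z-3)/\sqrt z$, $|A|^2=z+3/z$, and the volume is $4\pi^3z^{3/2}(1+z)^{-2}$. Hence
\[
\Er(\Psi_\theta)=\frac{9\pi^3}{512}\,\frac{(1+z)(15-z)}{\sqrt z}.
\]
By homogeneity, $\Hr$ is a constant multiple of the normal. So $\Psi_\theta$ is critical if and only if this function is stationary, that is, if $z=3$ or $z=5/3$. These two critical points were found in \cite{GR,Zhang}.

In the spherical model, $Y=(\dr_\theta\Psi_\theta+H\Psi_\theta,\,H)$. The null vector $(\Psi_{\theta+\beta},1)$ is always orthogonal to $\dd Y$. It is orthogonal to $Y$ if and only if $\sin\beta=H(1-\cos\beta)$. The second envelope is therefore $\Psi_{\theta+\beta}$ with $\cot(\beta/2)=H$. For $z=5/3$, we have $H=-1/\sqrt{15}$, $\tan\theta=\sqrt{15}/3$ and $\tan\beta=\sqrt{15}/7$. This gives $\tan^2(\theta+\beta)=125/3$, so the second envelope is not critical.
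\end{proof}

\end{document}
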